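\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newtheorem{thmintro}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmq}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\Lc}{\mathbb L}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Nn}{\mathcal N}
\newcommand{\ut}{\mathfrak t}
\newcommand{\Mod}{\mathbf{dgMod}}
\newcommand{\Lie}{\mathbf{dgLie}}
\newcommand{\Rep}{\mathbf{dgRep}}
\newcommand{\Qcoh}{\mathbf{Qcoh}}
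\newcommand{\ant}{\mathrm{ant}}
\newcommand{\aff}{\mathrm{aff}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Lax}{Lax}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Act}{Act}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Free}{Free}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator*{\colim}{colim}

\title{Universal property of the tangent Lie algebra\\ of derived Artin stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Benjamin Hennion proved in \cite{Hen} that the shifted tangent complex of a derived Artin stack $X$, locally of finite presentation in characteristic zero, is a Lie algebra acting on the tensor category of quasi-coherent sheaves. We remove the finiteness assumption and compare this action with the universal one. When $X$ is quasi-separated, the two agree on every pullback functor if and only if the groups $\pi_1$ of $X$ are affine and its higher homotopy groups have unipotent identity component. In general their difference is the dual of a quasi-coherent complex, whose fibres we compute.
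\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The Lie algebra of an affine algebraic group acts on all representations of the group, and it is universal for this property: it consists of the tensor derivations of the fibre functor. The shifted tangent complex $\T_X[-1]$ of a stack plays a similar role for quasi-coherent sheaves. Mikhail Kapranov showed in \cite{Kap} that, on a complex manifold, the Atiyah class makes it a Lie algebra acting on them. In \cite[Theorem 1]{Hen}, Benjamin Hennion treated all derived Artin stacks locally of finite presentation over a field of characteristic zero. He built a dg-Lie algebra $\ell_X$ with underlying module $\T_X[-1]$, and a section of the forgetful functor $\Rep_X(\ell_X)\to\Qcoh(X)$. Dennis Gaitsgory and Nick Rozenblyum developed an ind-coherent version for prestacks locally almost of finite type in \cite{GR}. The underlying correspondence between formal stacks and Lie algebras has since been extended in \cite{Nui} and \cite{BMN}.

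We ask here whether this action characterises $\ell_X$. Let $f\colon Z\to X$ be a morphism and let $L$ be a dg-Lie algebra over $Z$. An \emph{action of $L$ on $f^*$} is a lift of $f^*$ to a tensor functor $\Qcoh(X)\to\Rep_Z(L)$. The answer depends on the homotopy groups of $X$ at geometric points, which are algebraic groups when $X$ is quasi-separated.

Let $G$ be an algebraic group over an algebraically closed field of characteristic zero. We denote by $G_\ant$ the kernel of $G\to\Spec H^0(G,\Oo)$; it is connected and commutative. If $G$ is commutative, its identity component is an extension of an abelian variety of dimension $g$ by $\Gm^t\times\Ga^r$, and we put $b(G)=2g+t$.

\begin{thmintro}\label{main}
Let $k$ be a connective cdga over $\Q$ and let $X$ be any derived Artin stack over $k$. Let $f\colon Z\to X$ vary among the morphisms of derived Artin stacks.
\begin{itemize}
\item There is a dg-Lie algebra $\ell_f$ over $Z$, with underlying module $(f^*\Lc_X)^\vee[-1]$, acting on $f^*$. There is also a universal dg-Lie algebra $\ut_f$ acting on $f^*$, and thus a morphism $a_f\colon\ell_f\to\ut_f$ (Propositions \ref{universal} and \ref{tangent}).
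\item If $X$ is quasi-separated, there is a complex $\Nn_X\in\Qcoh(X)$ giving for every $f$ a fibre sequence
\[
(f^*\Nn_X)^\vee\longrightarrow\ell_f\xrightarrow{\ a_f\ }\ut_f .
\]
At a geometric point $\xi$ of $X$, we have
\begin{equation}\label{dimensions}
\dim H^j(\xi^*\Nn_X)=
\begin{cases}
0&\text{if }j<0,\\
b(\pi_1(X,\xi)_\ant)&\text{if }j=0,\\
b(\pi_{j+1}(X,\xi))&\text{if }j>0.
\end{cases}
\end{equation}
\item If $X$ is quasi-separated, then $a_f$ is an equivalence for every $f$ if and only if $X$ has \emph{linear stabilizers}: at every geometric point, $\pi_1$ is affine and $\pi_i$ has unipotent identity component for all $i\geq2$ (Theorem \ref{global}).
\end{itemize}
\end{thmintro}

We write $\ell_X$ and $\ut_X$ when $f$ is the identity. Under the assumptions of \cite{Hen}, these $\ell_X$ and its action are Hennion's, and $\ell_f\simeq f^*\ell_X$. For a quasi-separated stack with linear stabilizers, the theorem therefore turns the existence of one section into a classification of all of them:
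\[
\Map_{\Lie_X}(L,\ell_X)\simeq\{\text{tensor sections of }\Rep_X(L)\to\Qcoh(X)\}.
\]
In particular, the Lie structure on $\T_X[-1]$ is the only one for which the Atiyah derivation is an action (Corollary \ref{unique}). The displayed statement is false for the classifying stack of a non-zero abelian variety. Quasi-separatedness cannot be dropped from the third item either (Example \ref{nonqs}).

The first item adapts Hennion's construction; the main content lies in the other two. They are related to Tannaka duality. If $X$ is quasi-compact with quasi-affine diagonal, the universal property can also be deduced from Lemma \ref{kernel} and the theorems of Lurie \cite{SAG}, Bhatt and Halpern-Leistner \cite{BHL} and Stefanich \cite{Ste}; see also \cite{MS}. Hall and Rydh \cite{HR} proved an underived duality for noetherian $1$-stacks with affine stabilizers, and showed that it fails for non-affine stabilizers. To our knowledge, these results cover neither derived stacks with general diagonal nor higher Artin stacks, and they do not measure the failure. Up to finite groups, our condition on stabilizers is that of Simpson's very presentable stacks and To\"en's special stacks, see \cite{To2}.

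The first part of this article compares the tangent vectors of a smooth stack over a cdga with the derivations of its cohomology. We use a variant of To\"en's affinization \cite{To1} which commutes with every base change, even in infinite cohomological dimension. The second part builds $\ell_f$ and $\ut_f$, and applies this comparison to $S\times_XS$, where $S$ is a smooth chart of $X$.

\paragraph{Some conventions.}
Categories are $(\infty,1)$-categories and functors are derived. All cdga's are over $\Q$. Gradings are cohomological, so that connective means concentrated in degrees $\leq0$. We write $E^\vee$ for the internal Hom from $E$ to $\Oo$ in quasi-coherent sheaves, and $\T_X=\Lc_X^\vee$, where $\Lc_X=\Lc_{X/k}$. A \emph{tensor functor} is a $k$-linear, colimit preserving, symmetric monoidal functor. Recall that bounded above modules embed fully faithfully, through $N\mapsto\Map(N,-)$, in the opposite of the category of functors on connective modules \cite[\S17.2]{SAG}.

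A derived Artin stack is a union of open substacks which are geometric in the sense of \cite{HAG2}. A geometric stack is \emph{qcqs} if it is quasi-compact and so are all its iterated diagonals. A morphism is qcqs if its base change to any affine is qcqs. A stack is \emph{quasi-separated} if its diagonal is qcqs. Stacks which are smooth over a discrete ring are identified with their classical truncations. We will use two standard facts.
\begin{itemize}
\item[(BC)] Let $q$ be a qcqs morphism. On complexes concentrated in degrees $\geq a$, the functor $q_*$ commutes with filtered colimits and with base change along morphisms of finite Tor-dimension. This is seen on a smooth hypercover by affines, of which finitely many terms contribute to each degree; see \cite[Appendix A]{HLP}.
\item[(Sp)] The category of finitely presented classical Artin stacks over a filtered colimit of rings is the colimit of the corresponding categories. Smoothness and surjectivity hold at a finite stage if they hold in the limit \cite[\S2.1]{KP}.
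\end{itemize}

\section{Affinization of smooth stacks over a cdga}

In this part $R$ is a connective cdga. A \emph{pointed stack} over $R$ will mean a smooth qcqs morphism $p\colon Y\to\Spec R$ with a section $e$. We attach to it a defect functor $D_Y$ (Definition \ref{defect}), and we compute this functor for families of towers (Definition \ref{tower}).

\begin{thm}\label{local}
Let $Y$ be a pointed stack over $R$ whose geometric fibres are towers.
\begin{enumerate}
\item There is a bounded above $R$-module $N(Y)$ such that $D_Y\simeq\Map_R(N(Y),-)$. Its formation commutes with base change.
\item If $R$ is an algebraically closed field and $Y$ is a tower with groups $G_0,\dots,G_m$, then $N(Y)$ is concentrated in degrees $[0,m]$. Its cohomology has dimension $b((G_0)_\ant)$ in degree $0$ and $b(G_j)$ in degree $j$, for $1\leq j\leq m$.
\item If the geometric fibres of $Y$ are linear towers, then $N(Y)\simeq0$.
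\end{enumerate}
\end{thm}

\subsection{Lax monoidal transformations}

A \emph{lax functor} on a symmetric monoidal category $\Cc$ will be a lax symmetric monoidal functor $\Cc\to\Mod_\Q$. Given two of them, let $\Lax_\Cc(\Phi,\Psi)$ be the space of monoidal transformations. Let $\Nat^r_\Cc(\Phi,\Psi)$ be the space of natural transformations
\[
\Phi(E_1)\otimes\dots\otimes\Phi(E_r)\to\Psi(E_1\otimes\dots\otimes E_r)
\]
between functors on $\Cc^r$.

\begin{lem}\label{day}
Let $\Cc_0\subset\Cc$ be a full symmetric monoidal subcategory. Let $\Phi,\Psi$ be lax functors on $\Cc$ and let $\Phi_0\to\Phi|_{\Cc_0}$ be a monoidal transformation. If $\Nat^r_\Cc(\Phi,\Psi)\to\Nat^r_{\Cc_0}(\Phi_0,\Psi)$ is an equivalence for every $r$, then so is $\Lax_\Cc(\Phi,\Psi)\to\Lax_{\Cc_0}(\Phi_0,\Psi)$.
\end{lem}

\begin{proof}
After enlarging the universe, we may assume $\Cc$ small. Lax functors are the commutative algebras for the Day convolution, and $\Nat^r_\Cc(\Phi,\Psi)\simeq\Map(\Phi^{\otimes r},\Psi)$, see \cite[\S2.2.6]{HA}. The left Kan extension $j_!$ along the inclusion is symmetric monoidal and left adjoint to restriction. We thus have a morphism of commutative algebras $j_!\Phi_0\to\Phi$ which is inverted by all the functors $\Map((-)^{\otimes r},\Psi)$.

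The iterates $\Sym^{\circ n}$ of the free commutative algebra functor are colimits of tensor power functors. Our morphism is therefore inverted by $\Map(\Sym^{\circ n}(-),\Psi)$ for every $n\geq0$. By the monadic resolution, $\Lax_\Cc(-,\Psi)$ is the totalisation of these functors.
\end{proof}

For a connective $R$-algebra $B$, we denote by $\Psi_B$ the lax functor $B\otimes_R-$.

\begin{lem}\label{restrict}
Let $B$ be a connective $R$-algebra.
\begin{enumerate}
\item Let $\Phi$ be an exact lax functor on $\Mod_R$ with $\colim_m\Phi(\tau^{\leq m}E)\simeq\Phi(E)$ for every $E$. Then $\Lax(\Phi,\Psi_B)$ is unchanged by restriction to $\Mod_R^{\leq0}$.
\item A monoidal transformation of lax functors on $\Mod_R^{\leq0}$ which is invertible on bounded modules is inverted by $\Lax(-,\Psi_B)$.
\item Assume $R$ is discrete and noetherian. Let $\Phi$ be a lax functor on $\Mod_R^{\leq0}$ which preserves filtered colimits in each $\Mod_R^{[-n,0]}$. Then $\Lax(\Phi,\Psi_B)$ is unchanged by restriction to the category $\mathcal P$ of connective modules with finitely generated cohomology groups.
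\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{day}, we may replace $\Lax$ with $\Nat^r$.

In (i), the assumption on $\Phi$ and the adjunction defining $\tau^{\leq m}$ give
\[
\Nat^r_{\Mod_R}(\Phi,\Psi_B)\simeq\lim_m\Nat^r_{\Mod_R^{\leq m}}(\Phi,\Psi_B).
\]
Through the equivalence $[1]\colon\Mod_R^{\leq m+1}\to\Mod_R^{\leq m}$, a transition map becomes precomposition with the suspension in each variable. Both functors preserve suspensions in each variable. This map is thus the $r$-fold suspension of natural transformations, which is an equivalence.

For (ii) and (iii), let $\Cc$ be $\Mod_R^{\leq0}$ or $\mathcal P$. The functor $\Psi_B(E_1\otimes\dots\otimes E_r)$ on $\Cc^r$ is the limit of its truncations $\tau^{\geq-n}$. The $n$-th truncation inverts the maps $E_i\to\tau^{\geq-n}E_i$. By adjunction, transformations into it can be computed on $(\Cc^{[-n,0]})^r$. This proves (ii). It also proves (iii), because $\Mod_R^{[-n,0]}\simeq\operatorname{Ind}(\mathcal P^{[-n,0]})$ and the source functor preserves filtered colimits there.
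\end{proof}

\begin{rmq}\label{formal}
We record two formal facts.
\begin{itemize}
\item[(a)] If a symmetric monoidal functor $u^*$ has a right adjoint $u_*$, then the unit and counit are monoidal. Hence $\Lax(\Phi,\Psi u^*)\simeq\Lax(\Phi u_*,\Psi)$.
\item[(b)] For a cdga $P$, a lax symmetric monoidal functor to $\Mod_P$ is a lax functor $\Phi$ together with a cdga map $P\to\Phi(\mathbf 1)$. Let then $F\colon\Cc\to\Mod_P$ and $F'\colon\Cc\to\Mod_B$ be symmetric monoidal, and regard them as lax functors. The fibre of $\Lax_\Cc(F,F')\to\Map(P,B)$ at $g$ is the space of monoidal transformations $g^*F\to F'$ of functors to $\Mod_B$.
\end{itemize}
\end{rmq}

\subsection{The defect functor}

\begin{df}\label{defect}
Let $Y$ be a pointed stack over $R$, and let $\Gamma_Y$ be the lax functor $E\mapsto\Gamma(Y,p^*E)$. For a connective $R$-algebra $B$, we set
\[
Y^\aff(B)=\Lax_{\Mod_R^{\leq0}}(\Gamma_Y,\Psi_B).
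\]
Evaluation of sections at a point defines $\ev\colon Y(B)\to Y^\aff(B)$. Let $W_Y(B)$ be its fibre at $\ev(e)$, pointed by $e$. The \emph{defect functor} of $Y$ maps a connective $R$-module $M$ to
\[
D_Y(M)=\fib\bigl(W_Y(R\oplus M)\to W_Y(R)\bigr).
\]
\end{df}

In other words, $D_Y(M)$ is the fibre of the map
\begin{equation}\label{twotangents}
\Map_R(e^*\Lc_{Y/R},M)\to\fib\bigl(Y^\aff(R\oplus M)\to Y^\aff(R)\bigr).
\end{equation}

\begin{lem}\label{properties}
Let $Y$ be a pointed stack over $R$.
\begin{enumerate}
\item We have $D_Y=\Omega^\infty\mathbf D_Y$ for an exact functor $\mathbf D_Y$ from bounded above modules to spectra, and $\mathbf D_Y(M)\simeq\lim_n\mathbf D_Y(\tau^{\geq-n}M)$.
\item Let $Y'$ be the base change of $Y$ along $R\to R'$. Then $W_Y\simeq W_{Y'}$ on $R'$-algebras, and $D_Y\simeq D_{Y'}$ on $R'$-modules.
\item If $R$ is discrete and noetherian, then $D_Y$ is accessible and preserves products.
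\item Assume $R$ is discrete, regular and of finite Krull dimension. Put $P=\Gamma(Y,\Oo)$. Then $D_Y\simeq\Map_R(N(Y),-)$, where
\[
N(Y)=\cofib\bigl(\Lc_{P/R}\otimes_PR\to e^*\Lc_{Y/R}\bigr).
\]
\end{enumerate}
\end{lem}

\begin{proof}
The functor $Y^\aff$ preserves any limit diagram of connective algebras which remains a limit diagram in $\Mod_\Q$ after tensoring with any connective $R$-module. This applies to Postnikov towers, and to squares which are Cartesian as squares of modules. By \eqref{twotangents}, the functor $D_Y$ is reduced and excisive and preserves Postnikov limits. This gives (i).

Let $g\colon\Spec R'\to\Spec R$. Since $g$ is affine, we have $\Gamma_Yg_*\simeq\Gamma_{Y'}$. Remark \ref{formal}(a) then identifies $Y^\aff$ and $Y'^\aff$ on $R'$-algebras, compatibly with $\ev$. The second claim of (ii) follows from $R\oplus M\simeq R\times_{R'}(R'\oplus M)$.

In (iii), Lemma \ref{restrict}(iii) and (BC) give $Y^\aff(B)\simeq\Lax_{\mathcal P}(\Gamma_Y,\Psi_B)$. This functor of $B$ is accessible, since $\mathcal P$ is small. An object of $\mathcal P$ is represented by a bounded above complex of finite free modules, so that tensoring with it commutes with products of connective modules. Both terms of \eqref{twotangents} thus preserve products.

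In (iv), a bounded module has a finite projective resolution. By (BC), the map $P\otimes_RE\to\Gamma_Y(E)$ is then invertible for bounded $E$. Parts (ii) and (i) of Lemma \ref{restrict} give
\[
Y^\aff(B)\simeq\Lax_{\Mod_R}(P\otimes_R-,\Psi_B).
\]
By Remark \ref{formal}(b), this space classifies a cdga map $P\to B$ together with a monoidal transformation between the two resulting base change functors $\Mod_R\to\Mod_B$. Such a transformation is invertible, as it is so on $R$. The functor $A\mapsto\Mod_A$ to presentably symmetric monoidal categories is fully faithful \cite[\S4.8.5]{HA}. Hence $Y^\aff(B)$ is the space of $R$-algebra maps $P\to B$. The target of \eqref{twotangents} is therefore $\Map_R(\Lc_{P/R}\otimes_PR,M)$. As $e^*\Lc_{Y/R}$ is bounded above, the map \eqref{twotangents} comes from a morphism of modules, functorial in $Y$.
\end{proof}

\subsection{Towers over a field}

\begin{df}\label{tower}
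A stack $Y$ over a discrete $\Q$-algebra is a \emph{tower} with groups $G_0,\dots,G_m$ if there is a sequence
\[
Y=Y_m\to\dots\to Y_0\to Y_{-1}
\]
where $Y_{-1}$ is a smooth quasi-affine scheme and $Y_j\to Y_{j-1}$ is a torsor under $K(G_j,j)$. Here $G_j$ is a smooth group scheme of finite presentation, commutative if $j\geq1$. The tower is \emph{linear} if $G_0$ is affine and if each $G_j$ with $j\geq1$ is the product of a power of $\Ga$ and of a finite constant group.
\end{df}

In this subsection we work over an algebraically closed field $\kappa$ of characteristic zero. We write $\Gamma(Y)$ for $\Gamma(Y,\Oo)$, and $N(Y)$ is the complex of Lemma \ref{properties}(iv). Recall from \cite[III.3.8]{DG} that $G/G_\ant$ is affine and that $H^0(G_\ant,\Oo)=\kappa$. It follows that $b(G_\ant)=0$ if and only if $G$ is affine. A commutative group $G$ satisfies $b(G)=0$ if and only if its identity component is unipotent. It is then the product of a power of $\Ga$ and of a finite group.

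\begin{lem}\label{additive}
If $Y$ is a pointed smooth quasi-affine scheme, then $N(Y)\simeq0$. Moreover, let $q\colon Y'\to Y$ be a morphism of pointed stacks which is a torsor under a smooth qcqs group stack $G$. Assume that $Y$ is quasi-affine, or that $H^0(G,\Oo)=\kappa$, or that $G=\Ga$. Then there is a cofibre sequence
\[
N(Y)\to N(Y')\to N(G).
\]
\end{lem}

\begin{proof}
If $Y$ is quasi-affine, choose a function $h$ with $h(e)\neq0$ whose non-vanishing locus $Y_h$ is affine. The first claim follows from $\Gamma(Y)[h^{-1}]\simeq\Gamma(Y_h)$.

For the second, let us show that the natural map
\begin{equation}\label{em}
\Gamma(Y,E)\otimes_{\Gamma(Y)}\kappa\to e^*E
\end{equation}
is invertible for $E=q_*\Oo$. It is invertible for $E=\Oo$. If $Y$ is quasi-affine, then $\Oo$ is a compact generator of $\Qcoh(Y)$ and \eqref{em} is always invertible. In any case, by (BC), the class of those $E$ for which it is invertible is stable under shifts, extensions and uniformly bounded below filtered colimits.

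By flat base change, the cohomology sheaves of $q_*\Oo$ are pulled back from sheaves in the heart of $\Qcoh(BG)$, that is from comodules over $H^0(G,\Oo)$. In the last two cases, such a comodule is a filtered union of finite extensions of the trivial one. These cohomology sheaves thus belong to our class, and so does $q_*\Oo\simeq\colim_n\tau^{\leq n}q_*\Oo$.

The point $e$ of the smooth stack $Y$ has finite Tor-dimension, so $e^*q_*\Oo\simeq\Gamma(G)$. We obtain a pushout $\Gamma(Y')\otimes_{\Gamma(Y)}\kappa\simeq\Gamma(G)$ of augmented cdga's. Their cotangent complexes at the augmentation form a cofibre sequence. It maps to the cofibre sequence $e^*\Lc_Y\to e^*\Lc_{Y'}\to e^*\Lc_G$, and we take cofibres.
\end{proof}

\begin{lem}\label{groups}
If $G$ is a commutative algebraic group and $j\geq1$, then $N(K(G,j))\simeq\kappa^{b(G)}[-j]$. If $G$ is any algebraic group, then $N(G)\simeq\kappa^{b(G_\ant)}$.
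\end{lem}

\begin{proof}
Let $G$ be $\Ga$, or a smooth qcqs group stack with $H^0(G,\Oo)=\kappa$. Lemma \ref{additive} for the torsor $\Spec\kappa\to BG$ gives
\begin{equation}\label{shift}
N(BG)\simeq N(G)[-1].
\end{equation}
This applies to the group stacks $K(G,j)$ with $j\geq1$, so the first claim reduces to the case $j=1$.

If $0\to G'\to G\to G''\to0$ is exact, then $BG\to BG''$ is a torsor under $BG'$. The function $b$ is additive. By Lemma \ref{additive}, we are left with the following cases.
\begin{itemize}
\item If $G$ is finite or $\Gm$, then $\Gamma(BG)\simeq\kappa$ and $N(BG)\simeq\operatorname{Lie}(G)^\vee[-1]$.
\item If $G=\Ga$, then $N(G)\simeq0$ and we use \eqref{shift}.
\item If $G$ is an abelian variety of dimension $g$, its cohomology is the exterior algebra on $H^1(G,\Oo)$. Thus $\Gamma(G)$ is the free cdga on $H^1(G,\Oo)[-1]$, and $N(G)$ is the cofibre of a map $\kappa^g[-1]\to\kappa^g$. We get $N(G)\simeq\kappa^{2g}$ and we use \eqref{shift}.
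\end{itemize}
For an arbitrary algebraic group, the torsor $G\to G/G_\ant$ has affine base. Hence $N(G)\simeq N(G_\ant)$, which is $N(BG_\ant)[1]$ by \eqref{shift}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}(ii)]
Lemma \ref{additive} gives $N(Y_0)\simeq N(G_0)$, and cofibre sequences
\[
N(Y_{j-1})\to N(Y_j)\to N(K(G_j,j))
\]
for $j\geq1$. By induction the first term lies in degrees $[0,j-1]$, and by Lemma \ref{groups} the last one lies in degree $j$. The connecting maps in cohomology vanish, and the formula follows.
\end{proof}

\subsection{Families of towers}

\begin{lem}\label{model}
Let $R$ be discrete and let $Y$ be a pointed stack over $R$ whose geometric fibres are towers. Then $Y$ is the base change of a pointed stack $Y^\circ$ over a finitely generated $\Q$-algebra $R^\circ$, whose geometric fibres are towers of bounded length. If the fibres of $Y$ are linear towers, we can ask the same of $Y^\circ$.
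\end{lem}

\begin{proof}
A tower structure is a finite amount of finitely presented data: the scheme $Y_{-1}$, the groups $G_j$, the classifying maps $Y_{j-1}\to K(G_j,j+1)$ and an equivalence $Y\simeq Y_m$. By (Sp), it descends along filtered colimits of rings, and so does linearity.

The field of a geometric point of $\Spec R$ is a filtered colimit of finitely presented $R$-algebras. The point thus factors through a finitely presented $R$-algebra $A$ over which $Y$ is a tower. The image of $\Spec A$ in $\Spec R$ is constructible. By compactness of the constructible topology, finitely many such algebras $A_i$ give a surjection $\coprod\Spec A_i\to\Spec R$. Using (Sp) again, we descend $Y$, its section, the $A_i$, their tower structures and this surjectivity to a finitely generated subalgebra $R^\circ\subset R$. Every geometric point of $\Spec R^\circ$ then lifts to one of the descended $\Spec A_i$.
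\end{proof}

\begin{lem}\label{fibres}
Let $R$ be a discrete noetherian ring of finite Krull dimension and let $N\in\Mod_R$. If $N\otimes_R\kappa$ lies in degrees $\leq m$ for every geometric point $R\to\kappa$, then $N$ lies in degrees $\leq m+\dim R$. In particular $N$ vanishes if all its geometric fibres do.
\end{lem}

\begin{proof}
We show by induction on $s$ that $N\otimes_RM$ lies in degrees $\leq m+s$ whenever $M$ is a union of finitely generated discrete modules with support of dimension $\leq s$. Using filtered colimits and extensions, we may assume $M=R/\mathfrak p$ with $\mathfrak p$ prime. It embeds in the residue field of $\mathfrak p$. The cokernel is zero if $s=0$, and is otherwise covered by the case $s-1$.
\end{proof}

The next proof glues a localisation and a completion, in the spirit of \cite{BHL} and \cite{HR}.

\begin{lem}\label{bounded}
Let $R$ be a finitely generated $\Q$-algebra. Let $Y$ be a pointed stack over $R$ whose geometric fibres are towers of bounded length. There is an integer $d$ such that $\pi_i\mathbf D_Y(M)=0$ for every $i>d$ and every discrete module $M$.
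\end{lem}

\begin{proof}
Assume first that $R$ is regular. By parts (ii) and (iv) of Lemma \ref{properties}, the complexes $N(Y)\otimes_R\kappa$ and $N(Y_\kappa)$ corepresent the same functor on connective $\kappa$-modules. They thus have cohomology in the same degrees. Theorem \ref{local}(ii) and Lemma \ref{fibres} show that $N(Y)$ is bounded above, which proves the claim.

In general, by noetherian induction and Lemma \ref{properties}(ii), we may assume the claim for modules over any given proper quotient of $R$. If $ab=0$ with $a,b\neq0$, then $M$ is an extension of the $R/a$-module $M/aM$ by the $R/b$-module $aM$, and we are done. We may thus assume that $R$ is a domain.

Choose $h\neq0$ such that $R[h^{-1}]$ is regular, and let $d$ be a bound for both $R[h^{-1}]$ and $R/h$. By exactness, it is also a bound for modules killed by a power of $h$. For a discrete module $M$, consider the fibre sequence
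\[
\mathbb R\!\operatorname{Hom}_R(R[h^{-1}],M)\to M\to\lim_n\cofib(h^n\colon M\to M).
\]
The first term is an $R[h^{-1}]$-module in degrees $[0,1]$, so the bound $d$ holds for it. Each $\cofib(h^n)$ has cohomology in degrees $[-1,0]$, killed by $h^n$, so the bound $d+1$ holds for it. The functor $\mathbf D_Y$ is exact and preserves products of connective modules by Lemma \ref{properties}(iii). It therefore preserves the displayed limit. Hence the bound $d+1$ holds for $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}(i) and (iii)]
Apply Lemma \ref{model} to the base change of $Y$ to $H^0(R)$. By Lemma \ref{properties}(ii), we have $\mathbf D_Y(M)\simeq\mathbf D_{Y^\circ}(M)$ for discrete $R$-modules $M$. On those modules, $\mathbf D_Y$ thus satisfies the conclusion of Lemma \ref{bounded} for some $d$. It also preserves their products, and their $\lambda$-filtered colimits for some uncountable regular cardinal $\lambda$. The last two properties extend to $\Mod_R^{[-n,0]}$ by exactness, and then to connective modules by Postnikov convergence.

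We now argue as in \cite[\S17.2.3]{SAG}. Extend $\mathbf D_Y$ to all modules by $M\mapsto\colim_n\mathbf D_Y(\tau^{\leq n}M)$. Because of the bound $d$, each homotopy group of this colimit is reached at a finite stage independent of $M$. The extension is therefore exact, accessible and product preserving. By \cite[5.5.2.7]{HTT}, it is corepresented by a module $N(Y)$. The space $\Map_R(N(Y),M)$ is contractible when $M$ lies in degrees $>d$, so $N(Y)$ lies in degrees $\leq d$. Compatibility with base change is Lemma \ref{properties}(ii). This proves (i).

In (iii), we choose $Y^\circ$ with linear fibres. By (i) and (ii), the geometric fibres of $N(Y^\circ)$ vanish. So does $N(Y^\circ)$, by Lemma \ref{fibres}. We get $N(Y)\otimes_RH^0(R)\simeq0$. As $N(Y)$ is bounded above, it vanishes.
\end{proof}

\section{Universality of the tangent Lie algebra}

We now fix a connective cdga $k$ and a derived Artin stack $X$ over $k$. After building the morphisms $a_f\colon\ell_f\to\ut_f$, we will prove the following statement.

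\begin{thm}\label{global}
Assume $X$ is quasi-separated. There is a complex $\Nn_X\in\Qcoh(X)$ satisfying \eqref{dimensions} such that, for every $f\colon Z\to X$, the fibre of $a_f$ has underlying module $(f^*\Nn_X)^\vee$. Moreover the following conditions are equivalent.
\begin{enumerate}
\item The morphism $a_f$ is an equivalence for every $f$.
\item The morphism $a_\xi$ is an equivalence for every geometric point $\xi$.
\item The stack $X$ has linear stabilizers.
\item The complex $\Nn_X$ vanishes.
\end{enumerate}
\end{thm}

\subsection{Lie algebras acting on a pullback functor}

For a connective $k$-algebra $A$, let $\mathcal M_A\subset\Mod_A$ be the full subcategory of finite sums of modules $A[-i]$ with $i\geq1$. Let $\mathcal E_A\subset\Lie_A$ be the full subcategory of free Lie algebras on those modules. Pairs $(A,L)$ with $L\in\Lie_A$ form a category, in which a morphism $(A,L)\to(A',L')$ consists of maps $A\to A'$ and $L'\to A'\otimes_AL$. We take the following results from \cite[Proposition 1.2.2, \S1.4 and \S2.3]{Hen}. They need no finiteness assumption on $A$.
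\begin{itemize}
\item[(H1)] The restricted Yoneda functors embed $\Mod_A$ in presheaves on $\mathcal M_A$ and $\Lie_A$ in presheaves on $\mathcal E_A$. Their images consist of the presheaves sending finite coproducts to products and suspensions to loop spaces. In particular, a presheaf $P$ on $\mathcal E_A$ comes from a Lie algebra as soon as $P\circ\Free$ comes from a module.
\item[(H2)] The symmetric monoidal category $\Rep_A(L)$ of modules over the enveloping algebra $\mathcal U_AL$, and the Chevalley--Eilenberg algebra $C_AL$, are functorial in $(A,L)$. There is a natural tensor functor $\psi_L\colon\Mod_{C_AL}\to\Rep_A(L)$ lifting the base change along $C_AL\to A$. If $L=\Free V$ with $V\in\mathcal M_A$, then $\psi_L$ is fully faithful and $C_AL\simeq A\oplus V^\vee[-1]$, naturally in $(A,V)$.
\end{itemize}
For a derived Artin stack $Z$, one sets $\Lie_Z=\lim\Lie_A$ and $\Rep_Z(L)=\lim\Rep_A(z^*L)$, the limits being over all $z\colon\Spec A\to Z$. The category $\Lie_Z$ is that of Lie algebras in $\Qcoh(Z)$, and is presentable. Let $\Act_f(L)$ denote the space of actions of $L$ on $f^*$.

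\begin{prop}\label{universal}
The presheaf $\Act_f$ on $\Lie_Z$ is represented by a dg-Lie algebra $\ut_f$.
\end{prop}

\begin{proof}
Its values are small, since a lift of $f^*$ is determined by its restriction to the $\lambda$-compact objects, for a suitable cardinal $\lambda$. It remains to see that it maps colimits to limits. We have $\Act_f(L)\simeq\lim_z\Act_{fz}(z^*L)$, so we may assume $Z=\Spec A$.

It suffices to show that $L\mapsto\Rep_A(L)$ maps colimits to limits of categories over $\Mod_A$, as limits along tensor functors are computed on underlying categories. Let $F$ be a small diagram in $\Mod_A$. By \cite[\S4.7.1]{HA}, the space of its lifts to $\Rep_A(L)$ is the space of associative $A$-algebra maps $\mathcal U_AL\to\operatorname{End}(F)$. We conclude since $\mathcal U_A$ preserves colimits.
\end{proof}

Let $\mathcal L_X$ be the category of triples $(A,x,L)$ with $x\in X(A)$ and $L\in\Lie_A$. Let $\mathcal E_X$ be its full subcategory where $L\in\mathcal E_A$. A functor from either category to spaces is \emph{fibrewise representable} if, for each fixed $(A,x)$, it is of the form $\Map(-,\mathfrak g)$ with $\mathfrak g\in\Lie_A$. An example is $\Act(A,x,L)=\Act_x(L)$.

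\begin{lem}\label{extend}
Restriction from $\mathcal L_X$ to $\mathcal E_X$ is an equivalence on fibrewise representable functors. The same holds with $\Mod_A$ and $\mathcal M_A$ in place of $\Lie_A$ and $\mathcal E_A$.
\end{lem}

\begin{proof}
Both categories are coCartesian over the category of pairs $(A,x)$. By \cite[\S7]{GHN}, functors on $\mathcal L_X$ are the sections of the Cartesian fibration whose fibres are the categories of presheaves on $\Lie_A$, the transition functors being precomposition with base change. The same holds for $\mathcal E_X$. These transition functors preserve the presheaves $\Map(-,\mathfrak g)$, on which they act by restriction of scalars. We get two Cartesian subfibrations. Restriction preserves Cartesian morphisms and is a fibrewise equivalence between them, by (H1). It is thus an equivalence on sections. The proof for modules is identical.
\end{proof}

\subsection{Tangent Lie algebra without finiteness}

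For $(A,x,L)\in\mathcal E_X$, let $\Def(A,x,L)$ be the fibre of $X(C_AL)\to X(A)$ at $x$. By (H2) and the definition of the cotangent complex,
\begin{equation}\label{free}
\Def(A,x,\Free V)\simeq\Map_A(V\otimes_Ax^*\Lc_X[1],A).
\end{equation}
Thus $\Def$ is fibrewise representable, and it extends to $\mathcal L_X$ by Lemma \ref{extend}. The same lemma extends \eqref{free} to all modules $V$, naturally in $(A,x,V)$. It also extends to $\mathcal L_X$ the natural transformation
\[
\Def\to\Act,\qquad y\mapsto\psi_L\circ y^*.
\]

\begin{prop}\label{tangent}
The presheaf $\Def_f(L)=\lim_{z\colon\Spec A\to Z}\Def(A,fz,z^*L)$ on $\Lie_Z$ is represented by a dg-Lie algebra $\ell_f$, with underlying module $(f^*\Lc_X)^\vee[-1]$. It comes with a morphism $a_f\colon\ell_f\to\ut_f$, that is with an action on $f^*$.
\end{prop}

\begin{proof}
This presheaf maps colimits to limits. For $E\in\Qcoh(Z)$, the limit of \eqref{free} reads
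\[
\Def_f(\Free E)\simeq\Map(E\otimes f^*\Lc_X[1],\Oo_Z)\simeq\Map(E,(f^*\Lc_X)^\vee[-1]).
\]
Every Lie algebra is a small colimit of free ones, so $\Def_f$ has small values and is representable. The display identifies the underlying module. The morphism $a_f$ is the limit of $\Def\to\Act$.
\end{proof}

\begin{rmq}
Restricting the limit gives a morphism $f^*\ell_X\to\ell_f$. On modules it is the canonical map $f^*(\Lc_X^\vee)[-1]\to(f^*\Lc_X)^\vee[-1]$, so it is invertible when $\Lc_X$ is perfect. In the setting of \cite{Hen}, the space $\Def_{\mathrm{id}}(L)$ is by construction the space of maps from the formal stack of $L$ to the formal completion of the diagonal. Our $\ell_X$ is therefore Hennion's. So is its action, both being obtained from the functors $\psi_L\circ y^*$.
\end{rmq}

For a connective $k$-algebra $B$, let $X^\otimes(B)$ be the space of tensor functors $\Qcoh(X)\to\Mod_B$. It is an \'etale sheaf in $B$, and $y\mapsto y^*$ defines a map $X\to X^\otimes$. Let $x\in X(A)$. For a connective $A$-algebra $B$ and a connective $A$-module $M$, we set
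\[
W_x(B)=\Omega\fib\bigl(X(B)\to X^\otimes(B)\bigr),\qquad D_x(M)=\fib\bigl(W_x(A\oplus M)\to W_x(A)\bigr).
\]
All base points are induced by $x$.

\begin{lem}\label{kernel}
For $V\in\mathcal M_A$, there is an equivalence, natural in $(A,x,V)$,
\[
\Omega\fib(\Def\to\Act)(A,x,\Free V)\simeq D_x(V^\vee[-1]).
\]
\end{lem}

\begin{proof}
Put $L=\Free V$. The map $\Def\to\Act$ factors through the fibre of $X^\otimes(C_AL)\to X^\otimes(A)$ at $x^*$. Since $\psi_L$ is fully faithful, this fibre is a union of connected components of $\Act_x(L)$. We may thus use it in place of $\Act_x(L)$ on the left hand side. As $C_AL\simeq A\oplus V^\vee[-1]$, we obtain the right hand side by exchanging the two fibres.
\end{proof}

\subsection{Smooth charts}

From now on $X$ is quasi-separated. Let $u\colon S=\Spec R\to X$ be smooth. Then $u$ is qcqs. Let $q$ and $p$ be the two projections of $Y=S\times_XS$. With the projection $p$ and the diagonal, $Y$ is a pointed stack over $R$.

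\begin{prop}\label{chart}
We have $W_u(B)\simeq W_Y(B)$, naturally in the connective $R$-algebra $B$.
\end{prop}

\begin{proof}
Let $x\in X(B)$ be the point induced by $u$. The fibre of $S(B)\to X(B)$ at $x$ is $Y(B)$. Let $Y^\otimes(B)$ be the fibre of $S(B)\to X^\otimes(B)$ at $x^*$. The fibre sequence
\[
Y(B)\to Y^\otimes(B)\to\fib\bigl(X(B)\to X^\otimes(B)\bigr)
\]
identifies $W_u(B)$ with the fibre of its first map. It is thus enough to embed $Y^\otimes(B)$ in $Y^\aff(B)$ as a union of components, compatibly with the maps from $Y(B)$.

The space $Y^\otimes(B)$ classifies a $k$-algebra map $g\colon R\to B$ together with an equivalence of tensor functors $g^*u^*\simeq x^*$. The map $S(B)\to X^\otimes(B)$ is obtained from its analogue over $\Q$ by taking fibres over the given point of $\Map(k,B)$. We may therefore forget $k$-linearity in both pieces of data. By Remark \ref{formal}(b), the space $Y^\otimes(B)$ is then a union of components of $\Lax(u^*,\Psi_Bu^*)$, namely those where $g^*u^*\to x^*$ is invertible.

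Let $\beta\colon u^*u_*\to q_*p^*$ be the base change transformation. As a lax functor, its target is $\Gamma_Y$. Consider the maps
\[
\Lax(u^*,\Psi_Bu^*)\simeq\Lax_{\Mod_R}(u^*u_*,\Psi_B)\to\Lax_{\Mod_R^{\leq0}}(u^*u_*,\Psi_B)\xleftarrow{\ \beta^*\ }Y^\aff(B).
\]
The first one is Remark \ref{formal}(a). Since $u$ is flat, $u^*u_*$ is left t-exact, and the second map is invertible by Lemma \ref{restrict}(i). By (BC), $\beta$ is invertible on bounded modules, and the last map is invertible by Lemma \ref{restrict}(ii).

Finally, the transformation attached to $y\in Y(B)$ is the composite
\[
u^*\to q_*q^*u^*\simeq\Gamma_Yu^*\xrightarrow{\ \ev(y)\ }\Psi_Bu^*.
\]
By definition of $\beta$, it corresponds to $\ev(y)\circ\beta$. This is the required compatibility.
\end{proof}

The next lemma is a variant of To\"en's d\'evissage by Postnikov towers in \cite[\S2]{To2}.

\begin{lem}\label{fibretower}
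Let $s\colon\Spec\kappa\to S$ be a geometric point and put $\xi=us$. The fibre $Y_s=S\times_X\Spec\kappa$ is a tower with groups $G_j=\pi_{j+1}(X,\xi)$.
\end{lem}

\begin{proof}
We restrict all stacks to discrete $\kappa$-algebras. Then $S$ becomes an affine $\kappa$-scheme $S_\kappa$. Let $\mathcal G$ be the group stack of automorphisms of $\xi$. The stack $Y_s$ is a $\mathcal G$-torsor over its image $Y_{-1}$, which is a subsheaf of $S_\kappa$. For $j\geq0$, let $Y_j\to Y_{-1}$ be the induced torsor under the $j$-th Postnikov truncation $\mathcal G_{\leq j}$. Then $Y_j\to Y_{j-1}$ is a torsor under $K(G_j,j)$, and $Y_m=Y_s$ for large $m$.

We prove by descending induction that $Y_j$ is a smooth qcqs Artin stack over $\kappa$. Assume this for some $j\geq0$. The fibre $\mathcal G_{\leq j}$ of $Y_j\to S_\kappa$ at the closed point $s$ is then of finite presentation. So is its $j$-fold loop stack $G_j$. Hence $G_j$ is a group algebraic space of finite presentation over $\kappa$, that is an algebraic group. It is smooth since $\kappa$ has characteristic zero. The quotient $Y_{j-1}$ of $Y_j$ by the smooth qcqs group stack $K(G_j,j)$ is again a smooth qcqs Artin stack.

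In particular $Y_{-1}$ is a smooth algebraic space of finite presentation over $\kappa$. Its monomorphism to $S_\kappa$ is separated and quasi-finite. By Zariski's main theorem, $Y_{-1}$ is a quasi-affine scheme.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
By Lemma \ref{fibretower}, Theorem \ref{local} applies to $Y=S\times_XS$ for every smooth affine chart $S$. Let $x\in X(A)$ be a point which factors through such a chart. Proposition \ref{chart} and Lemma \ref{properties}(ii) identify $D_x$ with the defect functor of the base change of $Y$ to $A$. Hence $D_x$ is corepresented by a bounded above module $N_x$. Moreover, if $x'$ is the image of $x$ under $A\to A'$, the natural map $D_x(M)\to D_{x'}(M)$ is invertible for every connective $A'$-module $M$. Thus $N_{x'}\simeq A'\otimes_AN_x$.

The space $D_x(M)$ is a functor of $(A,x,M)$, defined without any choice of chart. The modules $N_x$ therefore form a quasi-coherent complex on the subpresheaf of $X$ consisting of points which factor through a chart. The stack associated with this presheaf is $X$, so we obtain $\Nn_X\in\Qcoh(X)$. Both sides of
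\[
D_x(M)\simeq\Map_A(x^*\Nn_X,M)
\]
satisfy \'etale descent in $A$, so this equivalence extends naturally to all $(A,x,M)$. Every geometric point lifts to a chart, and \eqref{dimensions} follows from Theorem \ref{local}(ii) and Lemma \ref{fibretower}.

Lemma \ref{kernel} now gives
\[
\Omega\fib(\Def\to\Act)(A,x,\Free V)\simeq\Map_A(V\otimes_Ax^*\Nn_X[1],A)
\]
for $V\in\mathcal M_A$. By Lemma \ref{extend}, this holds naturally for every module $V$. We take the limit over the points of $Z$ and find
\[
\Map(E,\fib(a_f)[-1])\simeq\Map(E,(f^*\Nn_X)^\vee[-1]),
\]
naturally in $E\in\Qcoh(Z)$. This identifies the fibre of $a_f$.

It follows that (iv) implies (i), which implies (ii). Under (ii), all the numbers in \eqref{dimensions} vanish, and this is condition (iii). Under (iii), the towers of Lemma \ref{fibretower} are linear. Theorem \ref{local}(iii) then gives $u^*\Nn_X\simeq N(Y)\simeq0$ for every chart, whence (iv).
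\end{proof}

\subsection{Uniqueness and examples}

The evaluation pairing is a point of
\[
\Def_{\mathrm{id}}(\Free(\T_X[-1]))\simeq\Map(\T_X\otimes\Lc_X,\Oo_X).
\]
It defines an action of the free Lie algebra on $\T_X[-1]$ on the identity of $\Qcoh(X)$. We call it the \emph{Atiyah derivation}; see \cite[\S2.4]{Hen} for the comparison with the usual Atiyah class. Its definition involves no bracket on $\T_X[-1]$.

\begin{cor}\label{unique}
Let $X$ be quasi-separated with linear stabilizers. Consider the dg-Lie structures on $\T_X[-1]$, equipped with an action on the identity of $\Qcoh(X)$ and with an identification of the induced action of $\Free(\T_X[-1])$ with the Atiyah derivation. They form a contractible space.
\end{cor}

\begin{proof}
This space is the fibre of the forgetful functor $(\Lie_X)_{/\ut_X}\to\Qcoh(X)_{/\ut_X}$ at the map underlying $a_{\mathrm{id}}$. By Theorem \ref{global}, this map is a final object. The forgetful functor is conservative, so the fibre is the space of final objects of $(\Lie_X)_{/\ut_X}$.
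\end{proof}

\begin{ex}
The universal property and its corollary hold for all quasi-separated derived schemes, algebraic spaces and Deligne--Mumford stacks, and for all quasi-separated derived $1$-stacks with affine stabilizers. They also hold for the stack of perfect complexes. Indeed, its $\pi_1$ at a complex $E$ is the group of units of the algebra $\operatorname{Ext}^0(E,E)$, and its $\pi_i$ is the vector group $\operatorname{Ext}^{1-i}(E,E)$ for $i\geq2$.
\end{ex}

\begin{ex}
Let $k$ be an algebraically closed field. If $X$ is the classifying stack of an abelian variety of dimension $g>0$, the base point is a smooth cover and $\Nn_X$ is a vector bundle of rank $2g$. If $X=K(\Gm,n)$ with $n\geq2$, then $\Nn_X$ is a line bundle placed in degree $n-1$. In both cases $X$ is smooth and of finite presentation, and $\ell_X\to\ut_X$ is not an equivalence.
\end{ex}

\begin{rmq}
For the identity functor alone, Theorem \ref{global} says that $\ell_X$ is universal exactly when $\Nn_X^\vee\simeq0$. This is equivalent to the linearity of the stabilizers when $\Nn_X$ is perfect, as in the previous example. We do not know whether it is equivalent in general.
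\end{rmq}

\begin{ex}\label{nonqs}
Let $k$ be an algebraically closed field and let $X=K(\mathbb Z,2)$. This Artin stack is locally of finite presentation but not quasi-separated. Its $\pi_1$ and the identity component of its $\pi_2$ are trivial, and $\ell_f\simeq0$ for every $f$. The morphism $X\to K(\Ga,2)$ induces an equivalence on quasi-coherent sheaves: by descent along the base points, both categories are comodules over $\Gamma(B\Ga,\Oo)\simeq\Gamma(B\mathbb Z,\Oo)$. Theorem \ref{global}, applied to $K(\Ga,2)$, then gives $\ut_\xi\simeq k[1]$ at the base point $\xi$ of $X$. Hence $a_\xi$ is not an equivalence.
\end{ex}

\phantomsection
\addcontentsline{toc}{section}{References}
\begin{thebibliography}{HAG2}

\bibitem[BHL]{BHL} Bhargav \textsc{Bhatt} and Daniel \textsc{Halpern-Leistner}: Tannaka duality revisited. \emph{Adv. Math.}, 316, 2017. arXiv:1507.01925.

\bibitem[BMN]{BMN} Lukas \textsc{Brantner}, Kirill \textsc{Magidson} and Joost \textsc{Nuiten}: Formal integration of derived foliations. arXiv:2502.05257.

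\bibitem[DG]{DG} Michel \textsc{Demazure} and Pierre \textsc{Gabriel}: \emph{Groupes alg\'ebriques, Tome I}. Masson, 1970.

\bibitem[GHN]{GHN} David \textsc{Gepner}, Rune \textsc{Haugseng} and Thomas \textsc{Nikolaus}: Lax colimits and free fibrations in $\infty$-categories. \emph{Doc. Math.}, 22, 2017.

\bibitem[GR]{GR} Dennis \textsc{Gaitsgory} and Nick \textsc{Rozenblyum}: \emph{A study in derived algebraic geometry, Volume II}. American Mathematical Society, 2017.

\bibitem[HA]{HA} Jacob \textsc{Lurie}: \emph{Higher algebra}. Version of September 2017.

\bibitem[HAG2]{HAG2} Bertrand \textsc{To\"en} and Gabriele \textsc{Vezzosi}: Homotopical algebraic geometry II: geometric stacks and applications. \emph{Mem. Amer. Math. Soc.}, 193(902), 2008.

\bibitem[Hen]{Hen} Benjamin \textsc{Hennion}: Tangent Lie algebra of derived Artin stacks. \emph{J. reine angew. Math.}, 741, 2018. arXiv:1312.3167.

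\bibitem[HLP]{HLP} Daniel \textsc{Halpern-Leistner} and Anatoly \textsc{Preygel}: Mapping stacks and categorical notions of properness. \emph{Compos. Math.}, 159, 2023. arXiv:1402.3204.

\bibitem[HR]{HR} Jack \textsc{Hall} and David \textsc{Rydh}: Coherent Tannaka duality and algebraicity of Hom-stacks. \emph{Algebra Number Theory}, 13, 2019. arXiv:1405.7680.

\bibitem[HTT]{HTT} Jacob \textsc{Lurie}: \emph{Higher topos theory}. Princeton University Press, 2009.

\bibitem[Kap]{Kap} Mikhail \textsc{Kapranov}: Rozansky--Witten invariants via Atiyah classes. \emph{Compositio Math.}, 115, 1999.

\bibitem[KP]{KP} Dmitry \textsc{Kubrak} and Artem \textsc{Prikhodko}: Hodge-to-de Rham degeneration for stacks. \emph{Int. Math. Res. Not.}, 2022. arXiv:1910.12665.

\bibitem[MS]{MS} Joshua \textsc{Mundinger} and Shubhankar \textsc{Sahai}: Tannakian reconstruction in derived algebraic geometry. arXiv:2608.00999.

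\bibitem[Nui]{Nui} Joost \textsc{Nuiten}: Koszul duality for Lie algebroids. \emph{Adv. Math.}, 354, 2019.

\bibitem[SAG]{SAG} Jacob \textsc{Lurie}: \emph{Spectral algebraic geometry}. Version of February 2018.

\bibitem[Ste]{Ste} Germ\'an \textsc{Stefanich}: Tannaka duality and $1$-affineness. arXiv:2311.04515.

\bibitem[To1]{To1} Bertrand \textsc{To\"en}: Champs affines. \emph{Selecta Math.}, 12, 2006.

\bibitem[To2]{To2} Bertrand \textsc{To\"en}: Anneaux de Grothendieck des $n$-champs d'Artin. arXiv:math/0509098.

\end{thebibliography}
\end{document}
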